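\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{warn*}{Warning}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
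\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\mathbin{\bar\otimes}}

\begin{document}
\title{The $L^p$-conjecture for quantum groups and hypergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a locally compact quantum group is compact whenever its $L^p$-space is a convolution algebra for some $1<p<\infty$. This extends Saeki's theorem on locally compact groups, and requires no assumption of traciality, unimodularity, or separability. For hypergroups, we show that the same statement is true for $p\ge 2$, and false for every $1<p<2$.
\end{abstract}

\section{Introduction}

The $L^p$-conjecture asserts that a locally compact group $G$ is compact as soon as $L^p(G)$ is closed under convolution for one exponent $1<p<\infty$.
It goes back to \.Zelazko \cite{Zel} and Rajagopalan \cite{Raj}, and was proved by Saeki \cite{Sae} after three decades of partial results.

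The same question can be asked of a locally compact quantum group $\G$ \cite{KV00,KV03}. Here, $L^1(\G)$ is the predual of a von Neumann algebra, and its intersection with the non-commutative $L^p$-space depends on a parameter $\alpha\in\R$ \cite{Izu}.\footnote{The usual choices are the symmetric one, $\alpha=0$ \cite{Ter82}, and the left one, $\alpha=-\frac12$ \cite{Cas}.} We say that $L^p_\alpha(\G)$ is a \emph{convolution algebra} if $L^1(\G)\cap L^p_\alpha(\G)$ is closed under convolution, and there is a constant $C$ such that
\begin{equation}\label{eq: algebra}
\|\omega*\omega'\|_p\le C\,\|\omega\|_p\,\|\omega'\|_p
\qquad\quad\forall\,\omega,\omega'\in L^1(\G)\cap L^p_\alpha(\G).
\end{equation}
Our first result settles the question for all quantum groups:

\begin{thmalpha}\label{thm: A}
For a locally compact quantum group $\G$, the following are equivalent:\\[1mm]
(i) $L^p_\alpha(\G)$ is a convolution algebra for some $1<p<\infty$ and some $\alpha\in\R$.\\[1mm]
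(ii) $L^p_0(\G)$ is a convolution algebra for all $1<p<\infty$.\\[1mm]
(iii) $\G$ is compact.
\end{thmalpha}

The commutative case is Saeki's theorem. The cocommutative case says that the pointwise product of the Fourier algebra $A(G)$ is bounded for the $L^p$-norm of the group von Neumann algebra only if $G$ is discrete.

Earlier work on convolution in these spaces concerns module structures over $L^1(\G)$ \cite{Daw,FLS,Cas} and Young's inequality \cite{LWW,WY}. It treats maps $L^p\times L^q\to L^r$ with $\frac1p+\frac1q=1+\frac1r$, a range which does not include \eqref{eq: algebra}. For $p=2$ and $\alpha=-\frac12$, condition \eqref{eq: algebra} means that the dual Haar weight is bounded below on non-zero projections, and that case of Theorem~\ref{thm: A} can be deduced from Runde's characterisation of discrete quantum groups \cite{Run}. We know of no earlier treatment of the general case.

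The $L^p$-conjecture has also been studied for hypergroups, where partial results were obtained in \cite{TH}, and extended to other function spaces in \cite{BKT,LLZ}. There, the answer turns out to depend on $p$:

\begin{thmalpha}\label{thm: B}
(i) For $2\le p<\infty$, a hypergroup $X$ with a left Haar measure is compact if and only if $L^p(X)$ is a convolution algebra.\\[1mm]
(ii) There is an infinite discrete commutative hypergroup $X$ such that $L^p(X)$ is a convolution algebra for every $1<p<2$.
\end{thmalpha}

Let us describe the proof of Theorem~\ref{thm: A} in the case of a group. Let $f$, $g$, $h$ be probability densities, draw $x$ and $y$ independently from $f$ and $g$, and consider the random variable
\[
\ell=\log\frac{h(xy)}{f(x)g(y)}.
\]
Letting $s=1-\frac1p$, we have $\bbE\, e^{s\ell}=\int (f^{1/p}*g^{1/p})\,h^{s}\le C$. So \eqref{eq: algebra} bounds $\ell$ from above, in probability. On the other hand, if $h=f*g$, if $f$ ends with a fixed convolution factor, and if $g$ begins with one, then $\ell$ is also bounded from below in probability. Now suppose that the first $N$ convolution powers of such a density are almost disjoint. Taking $f$, $g$, $h$ to be averages of its powers then raises the lower bound by about $\log N$, which is absurd.

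The idea of spreading test functions over many powers is taken from \cite{Sae}, where it is applied to the powers of a compact neighbourhood of the identity. The lower bound on $\ell$ is a variant of the monotonicity of entropy increments of Kaimanovich and Vershik \cite{KaV}. A quantum group provides no compact sets to work with, and its Haar weight need not be a trace. We define $\ell$ by means of an operator valued weight, and we produce almost disjoint powers by showing that certain Connes cocycles are almost group-like. The table below may serve as a guide.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{p{6.6cm}|p{8.2cm}}
\hline
{\sc Groups} & {\sc Quantum groups}\\ \hline
A probability density $f$. & A normal state $f$.\\ \hline
The function $f^{-it}$. & The cocycle $v_t(f)$ (equation \eqref{eq: v}).\\ \hline
The functions $f^{1/p}$ and $h^{s}$. & $F_f(s)$ and $y_h(s)$ (Lemma~\ref{lem: powers}).\\ \hline
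The convolution $f*g$. & The state $f\diamond g$ (Definition~\ref{def: product}).\\ \hline
The measure $f(x)g(y)\,dx\,dy$. & The state $[f,g]$ (Definition~\ref{def: product}).\\ \hline
The measure $h(xy)\,dx\,dy$. & The weight $\Gamma_h$ (Definition~\ref{def: Gamma}).\\ \hline
The random variable $\ell$. & $\ell(\Gamma_h,[f,g])$ (Definition~\ref{def: ell}).\\ \hline
\end{tabular}
\end{center}

After some preliminaries in Section~\ref{sec: weights}, we prove the lower bound in Section~\ref{sec: qg}, the upper bound in Section~\ref{sec: algebras}, and Theorem~\ref{thm: A} in Section~\ref{sec: powers}. Section~\ref{sec: hypergroups}, on hypergroups, can be read independently.

\section{Weights and \texorpdfstring{$L^p$}{Lp}-spaces}\label{sec: weights}

We take modular theory for granted, and refer to \cite{Tak,Ter81} for the facts stated without proof in this section. All states are normal. Inner products are linear in the first variable, and $\omega_{\xi,\eta}:=\langle\,\cdot\,\xi,\eta\rangle$.

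Let $M$ be a von Neumann algebra. We use Haagerup's model of the standard form $L^2M$, in which $J\xi=\xi^*$. A normal semifinite weight $\chi$ is identified with its density, a positive self-adjoint operator affiliated with the continuous core of $M$. Thus $\chi^{it}$ is a partial isometry with support $\supp\chi$, and $\chi_1^{it}\chi_2^{-it}\in M$ is the Connes cocycle. We write $\fn_\chi=\{x:\chi(x^*x)<\infty\}$ and $\fm_\chi=\operatorname{span}\fn_\chi^*\fn_\chi$. For $\rho\in M_*^+$, we write $\|x\|_\rho:=\|x\rho^{1/2}\|$.

If $c\in\fn_\chi^*$, then $\chi^{1/2}c\in L^2M$ has square-norm $\chi(cc^*)$, and its vector functional is dominated by $\|c\|^2\chi$. Conversely, if $\rho\in M_*^+$ satisfies $\rho\le K\chi$, then $\rho^{1/2}=\chi^{1/2}c$ for some $c\in\fn_\chi^*$ with $\|c\|^2\le K$. We also recall the Powers--St\o rmer inequality $\|\rho_1^{1/2}-\rho_2^{1/2}\|^2\le\|\rho_1-\rho_2\|$.

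\begin{lem}[\cite{Con}]\label{lem: relative modular}
Let $\chi$ be a normal semifinite weight, and let $\rho$ be a state with support $e$. There is a positive self-adjoint operator $\nabla_{\chi,\rho}$ on $(L^2M)e$, whose support is left multiplication by $\supp\chi$, such that $\nabla_{\chi,\rho}^{it}\xi=\chi^{it}\xi\rho^{-it}$. The vectors $c\rho^{1/2}$ with $c\in\fn_\chi^*e$ form a core for its square root, and
$\nabla_{\chi,\rho}^{1/2}\,c\rho^{1/2}=\chi^{1/2}c$. \hfill $\square$
\end{lem}

\begin{defn}\label{def: ell}
We write $\ell(\chi,\rho)$ for a random variable with values in $[-\infty,\infty)$ whose law is the spectral measure of $\log\nabla_{\chi,\rho}$ at the vector $\rho^{1/2}$.

We write $\rho\le_\eps\chi$ if there exists $\rho'\in M_*^+$ with $\rho'\le\chi$ and $\|\rho-\rho'\|\le\eps$.
\end{defn}

Estimates of the following kind are familiar from quantum hypothesis testing (see e.g.~\cite{JOPS}):

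\begin{lem}\label{lem: tails}
Let $\chi$ be a normal semifinite weight, let $\rho$ be a state, and let $a\in\R$.
\begin{enumerate}[label=(\roman*)]
\item If $\supp\rho\le\supp\chi$, then for every $\eps>0$ there exists $K$ such that $\rho\le_\eps K\chi$.
\item If $\rho\le_\eps K\chi$, then $\bbP\big(\ell(\chi,\rho)<a\big)^{1/2}\le\eps^{1/2}+(Ke^{a})^{1/2}$.
\item If $\eps>0$ and $\bbP\big(\ell(\chi,\rho)>a\big)\le\eps^2$, then there is a projection $P\in M$ such that $\rho(1-P)\le9\eps^2$ and $\chi(P)\le 2e^a/\eps^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\nabla=\nabla_{\chi,\rho}$.

{\it (i)} The vector $\rho^{1/2}$ lies in the closure of the range of $\nabla^{1/2}$. So it is a limit of vectors of the form $\chi^{1/2}c$.

{\it (ii)} Let $\rho'\le K\chi$ satisfy $\|\rho-\rho'\|\le\eps$, and write $\rho'^{1/2}=\chi^{1/2}c$ with $\|c\|^2\le K$. The vector $\nabla^{1/2}c\rho^{1/2}=\rho'^{1/2}\supp\rho$ is within $\eps^{1/2}$ of $\rho^{1/2}$. Its image under $1_{[0,e^a)}(\nabla)$ has norm at most $e^{a/2}\|c\|$.

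{\it (iii)} The vector $\xi=1_{[0,e^a]}(\nabla)\rho^{1/2}$ is within $\eps$ of $\rho^{1/2}$, and $\|\nabla^{1/2}\xi\|^2\le e^a$. Approximating $\xi$ in the graph norm, we find $c$ with $\|c\rho^{1/2}-\rho^{1/2}\|\le2\eps$ and $\chi(cc^*)\le2e^a$. Let $P:=1_{[\eps^2,\infty)}(cc^*)$. Then $\eps^2P\le cc^*$, and $\|(1-P)\rho^{1/2}\|\le2\eps+\|(1-P)c\|\le3\eps$.
\end{proof}

We now fix a normal semifinite faithful (n.s.f.) weight $\varphi$ on $M$, with GNS map $\Lambda:\fn_\varphi\to L^2M$ and modular group $\sigma$. Given a state $f$, we let
\begin{equation}\label{eq: v}
v_t(f):=\varphi^{it}f^{-it}\in M,\qquad\text{so that}\qquad v_t(f)f^{1/2}=\nabla_{\varphi,f}^{it}f^{1/2}.
\end{equation}

\begin{lem}\label{lem: change of state}
Let $f_n$, $h_n$ be states satisfying $f_n\le_{\eps_n}Kh_n$, with $K$ fixed and $\eps_n\to0$. If $t_n\to0$, then $\|v_{t_n}(h_n)-v_{t_n}(f_n)\|_{f_n}\to0$.
\end{lem}

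\begin{proof}
We have $(v_t(h)-v_t(f))f^{1/2}=\varphi^{it}\big(\nabla_{h,f}^{-it}f^{1/2}-f^{1/2}\big)f^{-it}$. So it is enough to show that $\limsup_n\bbP(|\ell(h_n,f_n)|>a)$ tends to zero as $a\to\infty$. The lower tail is handled by Lemma~\ref{lem: tails}{\it (ii)}, and the upper tail by $\bbE\,e^{\ell(h,f)}=h(\supp f)\le1$.
\end{proof}

There is a positive linear map $j=j_\varphi:\fm_\varphi\to M_*$, formally $x\mapsto\varphi^{1/2}x\varphi^{1/2}$, which satisfies
\begin{equation}\label{eq: j}
j(a^*b)=\omega_{J\Lambda(a),J\Lambda(b)},\qquad j(x)(y)=j(y)(x),\qquad j(\sigma_t(x))=j(x)\circ\sigma_{-t}
\end{equation}
for $a,b\in\fn_\varphi$ and $x,y\in\fm_\varphi$ \cite{Ter82}. Let $\cT$ be the Tomita algebra of $\varphi$. It consists of those entire elements $a$ with $\sigma_z(a)\in\fn_\varphi\cap\fn_\varphi^*$ for all $z\in\C$.

\begin{defn}[{\cite{Izu}, see also \cite[\S2]{Cas}}]\label{def: Lp}
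For $\alpha\in\R$, let $L_\alpha$ be the space of those $x\in M$ for which there exists $j_\alpha(x)\in M_*$ such that
\[
j_\alpha(x)(a^*b)=j(\sigma_{i\alpha}(a^*b))(x)\qquad\quad\forall\, a,b\in\cT,
\]
with norm $\max(\|x\|,\|j_\alpha(x)\|)$. The pairings $\langle\omega,y\rangle=\omega(y)$ and $\langle x,y\rangle=j_{-\alpha}(y)(x)$ embed $M_*$ and $M$ in the dual of $L_{-\alpha}$, and identify $x\in L_\alpha$ with $j_\alpha(x)$. The \emph{$L^p$-space} $L^p_\alpha(M)$ is the complex interpolation space $[M,M_*]_{1/p}$ of that couple. Its norm is denoted $\|\cdot\|_p$.
\end{defn}

If $x$ is entire for $\sigma$ and $\sigma_{-i\alpha}(x)\in\fm_\varphi$ then, by analytic continuation of \eqref{eq: j},
\begin{equation}\label{eq: j alpha}
x\in L_\alpha\qquad\text{and}\qquad j_\alpha(x)=j(\sigma_{-i\alpha}(x)).
\end{equation}
For the rest of the paper, we set
\[
s:=1-\tfrac1p,\qquad\theta:=\tfrac12+\alpha,\qquad\theta':=\tfrac12-\alpha.
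\]

The next lemma provides regularised powers of a state $f$. Let $\gamma$ be a centred Gaussian probability density on $\R$, extended to an entire function, and let
\[
b_f(w):=\int_\R\gamma(r+iw)\,v_r(f)^*\,dr\,\in M,\qquad\quad\xi_f(w):=b_f(-\bar w)^*f^{1/2}\,\in L^2M.
\]
Both functions are entire, bounded on vertical strips, and of norm at most $1$ on the imaginary axis. As the variance of $\gamma$ goes to zero, $b_f(it)\to v_t(f)^*$ strongly, and $\xi_f(it)\to v_t(f)f^{1/2}$.

\begin{lem}\label{lem: powers}
Let $F_f(z):=\omega_{\xi_f(\theta z),\,\xi_f(\theta'\bar z)}$ and $y_f(z):=b_f(\theta'\bar z)^*\,b_f(\theta z)$. If $\re z=s$, then
\[
\|F_f(z)\|_p\le1,\qquad\text{and}\qquad|\omega(y_f(z))|\le\|\omega\|_p\quad\forall\,\omega\in M_*\cap L^p_\alpha(M).
\]
\end{lem}

\begin{proof}
We drop the subscript $f$. A change of variables gives $b(w+it)=f^{it}b(w)\varphi^{-it}$. By analytic continuation, $b(w)\varphi^{1/2}\subset f^{1/2}b(w-\frac12)$. So $b(w)\in\fn_\varphi$, and $J\Lambda(b(w))=\xi(\frac12-\bar w)$.
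The elements $x(w,w'):=b(\bar w')^*b(w)\in\fm_\varphi$ satisfy $\sigma_t(x(w,w'))=x(w+it,w'-it)$. By \eqref{eq: j} and \eqref{eq: j alpha}, they lie in $L_{\alpha}$ and in $L_{-\alpha}$, with
\[
j_\alpha(x(w,w'))=\omega_{\xi(\theta-w'),\,\xi(\theta'-\bar w)},\qquad\quad
j_{-\alpha}(x(w,w'))=\omega_{\xi(\theta'-w'),\,\xi(\theta-\bar w)}.
\]

In particular, $F(z)=j_\alpha\big(x(\theta'(1-z),\theta(1-z))\big)$ is an entire $L_\alpha$-valued function, bounded on vertical strips. It has norm at most $1$ in $M_*$ when $\re z=0$, and norm at most $1$ in $M$ when $\re z=1$. The first claim follows by interpolation.

Similarly, $y(z)=x(\theta z,\theta'z)$ is an entire $L_{-\alpha}$-valued function, bounded on vertical strips. It has norm at most $1$ in $M$ when $\re z=0$, and norm at most $1$ in $M_*$ when $\re z=1$. Let $A$ be an admissible function for the couple $(M,M_*)$ with $A(\frac1p)=\omega$. The three lines theorem, applied to $w\mapsto\langle A(w),y(z+\frac1p-w)\rangle$, bounds $|\omega(y(z))|$ by the norm of $A$. Now take the infimum over $A$.
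\end{proof}

\section{Quantum groups}\label{sec: qg}

A \emph{locally compact quantum group} $\G$ is a von Neumann algebra $M$, equipped with a coassociative normal unital $*$-homomorphism $\Delta:M\to M\vt M$, that admits a left invariant n.s.f.\ weight $\varphi$ and a right invariant n.s.f.\ weight $\psi$. It is \emph{compact} if $\varphi(1)<\infty$. We let $L^1(\G):=M_*$ with product $\omega*\omega':=(\omega\otimes\omega')\Delta$, and we let $L^p_\alpha(\G):=L^p_\alpha(M)$, formed with respect to $\varphi$. Write $H:=L^2M$.

We will use the following facts, from \cite{KV00} and \cite[\S1]{KV03}.
\begin{itemize}
\item There is a unitary $W\in M\vt B(H)$ and an antiunitary involution $I$ of $H$ such that
\begin{equation}\label{eq: W}
\begin{gathered}
\Delta(x)=W^*(1\otimes x)W,\qquad (I\otimes J)W^*=W(I\otimes J),\\
\Lambda\big((\omega\otimes\id)\Delta(a)\big)=(\omega\otimes\id)(W^*)\Lambda(a)
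\end{gathered}
\end{equation}
for $x\in M$, $a\in\fn_\varphi$, $\omega\in M_*$. The map $R(x)=Ix^*I$ is an anti-automorphism of $M$, and we may take $\psi=\varphi R$.

\item The scaling group $\tau$, and the modular groups $\sigma$ and $\sigma'$ of $\varphi$ and $\psi$, commute with each other, and
\begin{equation}\label{eq: commutation}
\Delta\sigma_t=(\tau_t\otimes\sigma_t)\Delta,\qquad\quad
\Delta\tau_t=(\tau_t\otimes\tau_t)\Delta=(\sigma_t\otimes\sigma'_{-t})\Delta.
\end{equation}
There is a constant $\nu>0$ such that $\varphi\tau_t=\nu^{-t}\varphi$ and $\varphi\sigma'_t=\nu^t\varphi$.

\item The modular element $\delta$ satisfies $\psi^{it}\varphi^{-it}=\nu^{it^2/2}\delta^{it}$ and $\Delta(\delta^{it})=\delta^{it}\otimes\delta^{it}$. For $x\in\fm_\varphi^+$ and $\xi$ in the domain of $\delta^{1/2}$, we have $\varphi((\id\otimes\omega_{\xi,\xi})\Delta(x))=\|\delta^{1/2}\xi\|^2\varphi(x)$.
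\end{itemize}
By the last item, we may fix a state $\mu$ and a constant $c_\mu$ such that
\begin{equation}\label{eq: mu}
\varphi\big((\id\otimes\mu)\Delta(x)\big)\le c_\mu\,\varphi(x)\qquad\quad\forall\,x\in M_+.
\end{equation}

Let $D$ be the inverse of the modular operator of $\psi$. The unitary $D^{it}$ implements $\sigma'_{-t}$, and $D^{it}\Lambda(a)=\nu^{t/2}\Lambda(\sigma'_{-t}(a))$. We set
\[
\cN:=M\vt B(H)\vt M,\qquad\Psi:=\varphi\otimes\Tr(D\,\cdot\,)\otimes\varphi,\qquad\iota:=(\Delta\otimes\id)\Delta:M\to\cN.
\]
By \eqref{eq: commutation}, we have $\iota\sigma_t=(\sigma_t\otimes\sigma'_{-t}\otimes\sigma_t)\iota=\sigma_t^\Psi\iota$. Haagerup's existence theorem \cite[II, Thm~5.1]{Haa} therefore provides an n.s.f.\ operator valued weight $E$ from $\cN$ to $\iota(M)\cong M$ such that $\varphi\circ E=\Psi$. We view $E$ as taking its values in the extended positive part of $M$, so that $E(\iota(a)^*y\,\iota(a))=a^*E(y)a$.

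\begin{warn*}
The pair $(\cN,\Psi)$ cannot be replaced by $(M\vt M,\varphi\otimes\varphi)$. For the dual of a group, for example, $(\sigma_t\otimes\sigma_t)\Delta$ equals $\Delta\sigma_{2t}$, and this differs from $\Delta\sigma_t$ unless the group is unimodular.
\end{warn*}

\begin{defn}\label{def: Gamma}
Given $h\in M_*^+$, we write $\Gamma_h:=h\circ E$.
\end{defn}

This is a normal semifinite weight on $\cN$ with support $\iota(\supp h)$, and it depends additively on $h$. Composition with $E$ preserves the Connes cocycles of n.s.f.\ weights \cite[I, Thm~4.7]{Haa}. Completing $h$ by a weight with complementary support, and then cutting down by $\supp h$, we get
\begin{equation}\label{eq: cocycle}
\Gamma_h^{it}\,\Psi^{-it}=\iota(h^{it}\varphi^{-it}).
\end{equation}

We also need a state on the middle factor of $\cN$. Fix a non-zero $a_0\in\cT$, scaled so that
\[
\Omega:=\int_\R e^{-r^2}D^{ir}\Lambda(a_0)\,dr
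\]
is a unit vector.\footnote{This is possible because the operator $\int e^{-r^2}D^{ir}dr=\sqrt\pi\exp(-\frac14(\log D)^2)$ is injective.} We write $\kappa$ both for the state $\omega_{\Omega,\Omega}$ of $B(H)$, and for its restriction to $M$.

\begin{defn}\label{def: product}
Given states $f$ and $g$ of $M$, we let
\[
[f,g]:=f\otimes\kappa\otimes g\,\in\cN_*,\qquad\quad f\diamond g:=[f,g]\circ\iota=f*\kappa*g\,\in M_*.
\]
We write $\cS$ for the set of states of the form $\mu*\omega*\mu$, with $\omega$ a state.
\end{defn}

The operation $\diamond$ is associative, and preserves $\cS$. The point of the next proposition is that $K$ does not depend on $f$ and $g$:

\begin{prop}\label{prop: lower}
For every $\eps>0$, there exists $K$ such that
\[
[f,g]\,\le_\eps\,K\,\Gamma_{f\diamond g}\qquad\quad\forall\,f,g\in\cS.
\]
\end{prop}

\begin{proof}
Given a state $\omega$, let $T_\omega$ be the map $(\omega\otimes\id)\Delta$ acting on the first factor of $\cN$, and let $T'_\omega$ be the map $(\id\otimes\omega)\Delta$ acting on the last factor. We claim that, for $\rho\in\cN_*^+$,
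\begin{equation}\label{eq: covariance}
\rho\le\Gamma_h\qquad\Longrightarrow\qquad\rho\circ T_\omega\le\Gamma_{\omega*h}\quad\text{and}\quad\rho\circ T'_\omega\le\Gamma_{h*\omega}.
\end{equation}
The first inequality is Lemma~\ref{lem: technical} below. The second is the same lemma applied to the quantum group with opposite comultiplication, provided we know that $\psi\circ E$ is of the form $\chi\otimes\psi$. To see that it is, note that
\[
(\psi\circ E)^{it}\,\Psi^{-it}=\iota(\nu^{it^2/2}\delta^{it})=(\delta^{it}\otimes\delta^{it})\otimes\psi^{it}\varphi^{-it}.
\]
Both the left hand side and $\psi^{it}\varphi^{-it}$ satisfy the cocycle identity, so $\delta^{it}\otimes\delta^{it}$ is a cocycle for the modular group of $\varphi\otimes\Tr(D\,\cdot\,)$. By Connes' converse theorem \cite[\S VIII.3]{Tak}, it is the cocycle of some n.s.f.\ weight $\chi$ on $M\vt B(H)$, and then $\psi\circ E=\chi\otimes\psi$.

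The support of $[\mu,\mu]$ lies under $\iota(\supp(\mu\diamond\mu))$. So $[\mu,\mu]\le_\eps K\Gamma_{\mu\diamond\mu}$ for some $K$, by Lemma~\ref{lem: tails}{\it (i)}. Given $f,g\in\cS$, write $f=\omega*\mu$ and $g=\mu*\omega'$, with $\omega$ and $\omega'$ states. Then $[f,g]=[\mu,\mu]\circ T_\omega T'_{\omega'}$ and $f\diamond g=\omega*(\mu\diamond\mu)*\omega'$. Since $T_\omega T'_{\omega'}$ is a positive contraction, the result follows from \eqref{eq: covariance}.
\end{proof}

\subsection*{A lemma on operator valued weights}

It remains to supply the lemma quoted above. Let $B$ be any von Neumann algebra, with an n.s.f.\ weight $\chi$. In this subsection, $\Psi$ denotes the weight $\varphi\otimes\chi$ on $M\vt B$, and $T_\omega$ denotes both the map $(\omega\otimes\id)\Delta$ on $M$ and its amplification to $M\vt B$. We start with a well known consequence of \eqref{eq: W}:

\begin{lem}\label{lem: adjoint}
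If $\omega$ is a state and $y\in\fm_\Psi^+$, then $T_\omega y\in\fm_\Psi^+$ and $j_\Psi(T_\omega y)=j_\Psi(y)\circ T_{\omega R}$.
\end{lem}

\begin{proof}
The last identity of \eqref{eq: W} extends to $\Psi$, as the algebraic tensor product of $\fn_\varphi$ and $\fn_\chi$ is a core for its GNS map $\Lambda_\Psi$. Write $\omega=\omega_{\xi,\xi}$, so that $\omega R=\omega_{I\xi,I\xi}$. Write $y=c^*c$, pick an orthonormal basis $\{e_i\}$ of $H$, and let $c_i:=T_{\omega_{\xi,e_i}}(c)$. Then $T_\omega y=\sum c_i^*c_i$, and
$W_{12}^*(\xi\otimes\Lambda_\Psi(c))=\sum e_i\otimes\Lambda_\Psi(c_i)$.
In particular, $\Psi(T_\omega y)=\Psi(y)$. Applying $I\otimes J$, where $J$ now denotes the modular conjugation of $M\vt B$, we get
\[
W_{12}\big(I\xi\otimes J\Lambda_\Psi(c)\big)=\textstyle\sum_i Ie_i\otimes J\Lambda_\Psi(c_i).
\]
For $x\in M\vt B$, the expectation of $1\otimes x$ in the left hand side is $j_\Psi(y)(T_{\omega R}\,x)$. Its expectation in the right hand side is $\sum j_\Psi(c_i^*c_i)(x)=j_\Psi(T_\omega y)(x)$.
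\end{proof}

\begin{lem}\label{lem: technical}
Let $\iota:M\to M\vt B$ be a normal unital embedding with $(\Delta\otimes\id)\iota=(\id\otimes\iota)\Delta$, and let $E$ be an n.s.f.\ operator valued weight from $M\vt B$ to $\iota(M)\cong M$ with $\varphi\circ E=\Psi$. Let $\omega$ be a state of $M$, and let $h\in M_*^+$. If a normal positive functional $\rho$ satisfies $\rho\le h\circ E$, then $\rho\circ T_\omega\le(\omega*h)\circ E$.
\end{lem}

\begin{proof}
Write $T=T_\omega$, $\tilde T=T_{\omega R}$, and $h'=\omega*h=h\circ T$. Both $T$ and $\tilde T$ commute with $\iota$, and $\sigma^\Psi_t\iota=\iota\sigma_t$ by \cite[I, Thm~4.7]{Haa}. We must show that, for all $y\ge0$,
\begin{equation}\label{eq: goal}
\rho(Ty)\le h'(Ey).
\end{equation}

Let $a\in\cT$, $x:=a^*a$, and $b:=\sigma_{-i/2}(a^*)$. Then $\Lambda(b)=J\Lambda(a)$, so $j(x)=\varphi(b^*\cdot b)$. For $y\in\fm_\Psi^+$, it follows that
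\begin{equation}\label{eq: E and j}
j(x)(Ey)=\Psi\big(\iota(b)^*y\,\iota(b)\big)=\big\|\iota(a)J\Lambda_\Psi(y^{1/2})\big\|^2=j_\Psi(y)(\iota x).
\end{equation}

Assume first that $y\in\fm_\Psi^+$, and that $Ey$ is bounded. Then $Ey\in\fm_\varphi^+$, and \eqref{eq: j} and \eqref{eq: E and j} give $j(Ey)=j_\Psi(y)\circ\iota$. Using \eqref{eq: E and j} for $Ty$, and Lemma~\ref{lem: adjoint} for both $\Psi$ and $\varphi$, we compute
\[
j(x)(ETy)=j_\Psi(Ty)(\iota x)=j_\Psi(y)(\iota\tilde Tx)=j(Ey)(\tilde Tx)=j(TEy)(x)=j(x)(TEy).
\]
The functionals $j(a^*a)$ are norm dense in $M_*^+$. As functions on $M_*^+$, the element $ETy$ is lower semicontinuous and $TEy$ is continuous. So $h(ETy)\le h(TEy)$, and \eqref{eq: goal} holds.

Assume next only that $Ey$ is bounded. Pick positive contractions $e_i\in\fm_\varphi$ that converge strongly to $1$. The previous case applies to $\iota(e_i)y\,\iota(e_i)$, and \eqref{eq: goal} follows in the limit.

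Finally, let $y\ge0$ be any element with $h'(Ey)<\infty$. Let $e_n$ be the spectral projection of $Ey$ for the interval $[0,n]$, and let $e:=\sup e_n$, so that $h'(1-e)=0$. The previous case applies to $\iota(e_n)y\,\iota(e_n)$, and yields $\rho\circ T(\iota(e)y\,\iota(e))\le h'(Ey)$. Since $h(T(1-e))=0$ and $\supp\rho\le\iota(\supp h)$, we have $\rho\circ T(\iota(1-e))=0$. So the left hand side equals $\rho(Ty)$.
\end{proof}

\section{Convolution algebras}\label{sec: algebras}

Throughout this section, we assume that $L^p_\alpha(\G)$ is a convolution algebra. The constants $C_1,C_2,\ldots$ may depend on $\G$, $p$, $\alpha$ and $\Omega$, but on nothing else.

\begin{lem}\label{lem: kappa}
The functionals $\kappa(z):=\omega_{D^{\theta z}\Omega,\,D^{\theta'\bar z}\Omega}\in M_*$ lie in $L^p_\alpha(\G)$, and
$\|\kappa(s+it)\|_p\le C_1e^{C_1|t|}$.
\end{lem}

\begin{proof}
For $a,b\in\cT$, equations \eqref{eq: j} and \eqref{eq: j alpha} give $\omega_{\Lambda(a),\Lambda(b)}=j_\alpha\big(\sigma_{i\theta}(a)\,\sigma_{i\theta'}(b)^*\big)$. We have $D^w\Omega=\Lambda(a(w))$, where
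\[
a(w):=\int_\R e^{-(r+iw)^2}\nu^{r/2}\,\sigma'_{-r}(a_0)\,dr.
\]
Since $\sigma'$ commutes with $\sigma$ and rescales $\varphi$, this element lies in $\cT$, and
\[
\|\sigma_u(a(w))\|\le\|\sigma_u(a_0)\|\;e^{(\re w)^2}\!\int_\R e^{-(r-\im w)^2}\nu^{r/2}\,dr\qquad\quad\forall\,u\in\C.
\]
So $\kappa(s+it)$ comes from an element of $L_\alpha$ whose norm in $M$ grows at most exponentially in $|t|$. Its norm in $M_*$ is at most $\|D^{\theta s}\Omega\|\,\|D^{\theta's}\Omega\|$.
\end{proof}

Let $f$, $g$, $h$ be states with $\supp(f\diamond g)\le\supp h$, and let $\rho:=[f,g]$. Then $\supp\rho\le\supp\Gamma_h$, so $\ell:=\ell(\Gamma_h,\rho)$ is almost surely finite. The state $\rho$ is implemented by the vector $\Xi:=f^{1/2}\otimes\Omega\otimes g^{1/2}$ of $H^{\otimes3}$. By \eqref{eq: cocycle}, the image of that vector under $\Gamma_h^{it}\rho^{-it}\in\cN$ is
\begin{equation}\label{eq: Xi}
\Xi(t):=\iota(v_t(h))^*\big(v_t(f)f^{1/2}\otimes D^{it}\Omega\otimes v_t(g)g^{1/2}\big).
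\end{equation}
Since $\Xi$ and $\rho^{1/2}$ implement the same state, and $\Gamma_h^{it}\rho^{-it}\rho^{1/2}=\nabla_{\Gamma_h,\rho}^{it}\rho^{1/2}$, we have
\begin{equation}\label{eq: characteristic}
\langle\Xi(t),\Xi(t')\rangle=\bbE\,e^{i(t-t')\ell}.
\end{equation}

\begin{prop}\label{prop: upper}
For all states $f$, $g$, $h$ with $\supp(f\diamond g)\le\supp h$, and all $a\in\R$,
\[
\bbP\big(\ell(\Gamma_h,[f,g])>a\big)\le C_2\,e^{-sa}.
\]
\end{prop}

\begin{proof}
Fix a Gaussian $\gamma$ as in Lemma~\ref{lem: powers}, and let
\[
\Xi_\gamma(w):=\iota(b_h(w))\big(\xi_f(w)\otimes D^w\Omega\otimes\xi_g(w)\big).
\]
The function
\[
\Phi_\gamma(z):=\big\langle\Xi_\gamma(\theta z),\Xi_\gamma(\theta'\bar z)\big\rangle=\big(F_f(z)*\kappa(z)*F_g(z)\big)\big(y_h(z)\big)
\]
is entire, bounded on vertical strips, and bounded by $1$ on the imaginary axis. By Lemmas~\ref{lem: powers} and~\ref{lem: kappa}, and two applications of \eqref{eq: algebra}, we have $|\Phi_\gamma(s+it)|\le C^2C_1e^{C_1|t|}$. Moving the integral of $e^{z^2-az}\Phi_\gamma(z)$ from the line $\re z=0$ to the line $\re z=s$, we get
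\[
\Big|\int_\R e^{-t^2-iat}\,\Phi_\gamma(it)\,dt\,\Big|\le C_3\,e^{-sa}.
\]
As the variance of $\gamma$ goes to zero, $\Xi_\gamma(it)\to\Xi(t)$. So $\Phi_\gamma(it)$ converges to $\langle\Xi(\theta t),\Xi(-\theta't)\rangle=\bbE\,e^{it\ell}$, by \eqref{eq: characteristic}. By dominated convergence,
\[
\sqrt\pi\;\bbE\,e^{-(\ell-a)^2/4}\le C_3\,e^{-sa}.
\]
Hence $\bbP(a<\ell\le a+1)\le C_4e^{-sa}$ for every $a$. Now sum over $a,a+1,a+2,\ldots$
\end{proof}

Together with Lemma~\ref{lem: tails}{\it (iii)}, this gives:

\begin{cor}\label{cor: test}
For every $\eps>0$, there exists $K'$ with the following property. For all states $f$, $g$, $h$ with $\supp(f\diamond g)\le\supp h$, there is a projection $P\in\cN$ such that $[f,g](1-P)\le\eps$ and $\Gamma_h(P)\le K'$. \hfill $\square$
\end{cor}

Together with Proposition~\ref{prop: lower}, it shows that the cocycles $v_t$ are almost group-like:

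\begin{cor}\label{cor: group-like}
As $t\to0$, we have
\[
\sup_{f,g\in\cS}\big\|\,\iota(v_t(f\diamond g))-v_t(f)\otimes1\otimes v_t(g)\,\big\|_{[f,g]}\,\longrightarrow\,0.
\]
\end{cor}

\begin{proof}
Take $h=f\diamond g$. The random variables $\ell(\Gamma_h,[f,g])$, for $f,g\in\cS$, form a tight family on $\R$. Indeed, their upper tails are controlled by Proposition~\ref{prop: upper}, and their lower tails by Proposition~\ref{prop: lower} and Lemma~\ref{lem: tails}{\it (ii)}. By \eqref{eq: Xi} and \eqref{eq: characteristic}, it follows that
\[
\big\langle(v_t(f)\otimes D^{it}\otimes v_t(g))\,\Xi,\;\iota(v_t(h))\,\Xi\big\rangle=\bbE\,e^{it\ell}\longrightarrow1
\]
uniformly in $f$ and $g$. Both vectors have norm at most $1$, so their difference tends to zero uniformly. Finally, $D^{it}\Omega\to\Omega$.
\end{proof}

\section{Convolution powers}\label{sec: powers}

If a probability measure on a group is concentrated on a level set of a character, then its convolution powers are concentrated on level sets too, and these will typically be disjoint. We imitate this with $v_t$ in the role of the character. The following lemma finds the level set, and is the only place where non-compactness gets used.

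\begin{lem}\label{lem: level set}
Assume that $\G$ is not compact. Let $\beta\in\R$ and $\eta>0$. Then there exist $t_n\to0$, $f_n\in\cS$, and states $g_n$ dominated by a fixed multiple of $f_n$, such that
\[
\limsup_{n}\,\big\|v_{t_n}(f_n)-e^{i\beta}\big\|_{g_n}\le\eta.
\]
\end{lem}

\begin{proof}
The weight $\varphi$ is the supremum of the normal functionals it dominates, and $\varphi(1)=\infty$. So for every $\lambda>0$ there is a state $\omega_\lambda\le\lambda\varphi$. Let
\[
\omega'_\lambda:=\int_0^1\omega_\lambda\circ\tau_r\,dr,\qquad\quad f^\lambda:=\mu*\omega'_\lambda*\mu\,\in\cS.
\]
By \eqref{eq: commutation}, $f^\lambda\sigma_t=(\mu\tau_t)*(\omega'_\lambda\tau_t)*(\mu\sigma_t)$. Since $\|\omega'_\lambda\tau_t-\omega'_\lambda\|\le2|t|$, we get
\begin{equation}\label{eq: equicontinuity}
\sup_\lambda\|f^\lambda\sigma_t-f^\lambda\|\to0\qquad\text{as }t\to0.
\end{equation}
By left invariance, \eqref{eq: mu}, and $\varphi\tau_r=\nu^{-r}\varphi$, we have $f^\lambda\le c\lambda\varphi$, with $c$ independent of $\lambda$. So $\ell_\lambda:=\ell(\varphi,f^\lambda)$ tends to $+\infty$ in probability as $\lambda\to0$, by Lemma~\ref{lem: tails}{\it (ii)}.

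Fix an integer $L\ge4/\eta^2$. By \eqref{eq: v},
\[
\Big\|\sum_{k=0}^{L-1}e^{-ik\beta}v_{kt}(f^\lambda)\Big\|_{f^\lambda}^2=\sum_{k,l=0}^{L-1}e^{-i(k-l)\beta}\;\bbE\,e^{i(k-l)t\ell_\lambda}.
\]
For fixed $n$, the average of the right hand side over $t\in[0,\frac1n]$ converges to $L$ as $\lambda\to0$. So we may choose $t_n\in[0,\frac1n]$, and $f_n$ among the $f^\lambda$, in such a way that
\[
a_n:=\sum_{k=0}^{L-1}e^{-ik\beta}v_{kt_n}(f_n)\qquad\text{satisfies}\qquad\liminf_n\|a_nf_n^{1/2}\|^2\ge L.
\]

Let us suppress the index $n$, and write $\approx$ between vectors whose difference tends to zero as $n\to\infty$. For $0\le k\le L$, set $u_k:=v_{kt}(f)$ and $f_{(k)}:=f\circ\sigma_{-kt}=\varphi^{ikt}f\varphi^{-ikt}$. By \eqref{eq: equicontinuity}, $\|f_{(k)}-f\|\to0$. The Powers--St\o rmer inequality and Lemma~\ref{lem: change of state} then give
\[
u_kf^{1/2}=f_{(k)}^{1/2}u_k\approx f^{1/2}u_k\qquad\text{and}\qquad v_t(f_{(k)})f^{1/2}\approx u_1f^{1/2}.
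\]
Since $v_t(f_{(k)})u_k=u_{k+1}$, we deduce that, for $k<L$,
\[
u_1f^{1/2}u_k\,\approx\,v_t(f_{(k)})f^{1/2}u_k\,\approx\,u_{k+1}f^{1/2}\,\approx\,f^{1/2}u_{k+1}.
\]
The vector $\zeta:=f^{1/2}a$ therefore satisfies $\zeta\approx af^{1/2}$, and
\[
(u_1-e^{i\beta})\,\zeta\,\approx\,e^{-i(L-1)\beta}f^{1/2}u_L-e^{i\beta}f^{1/2}u_0.
\]
The right hand side has norm at most $2$, while $\liminf\|\zeta\|^2\ge L$. Let $g_n$ be the vector state of $\zeta/\|\zeta\|$. Then $\limsup\|u_1-e^{i\beta}\|_{g_n}\le2/\sqrt L\le\eta$. Since $\|a\|\le L$, we also have $g_n\le2Lf_n$ after discarding finitely many $n$.
\end{proof}

We write $g^{\diamond m}$ for the $m$-fold product $g\diamond\cdots\diamond g$.

\begin{prop}\label{prop: disjoint}
Assume that $\G$ is not compact, and that $L^p_\alpha(\G)$ is a convolution algebra. Then for all $N\ge1$ and $\eps>0$, there exist $g\in\cS$ and pairwise orthogonal projections $e_1,\ldots,e_N\in M$ such that $g^{\diamond m}(e_m)\ge1-\eps$ for $1\le m\le N$.
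\end{prop}

\begin{proof}
Apply Lemma~\ref{lem: level set} with $\beta=\pi/N$, and with a number $\eta$ to be chosen later. We keep the resulting sequence $t_n$ fixed.

Given a complex number $z$ of modulus one, and $r\ge0$, let us say that a sequence of pairs of states $(g_n,f_n)$ has \emph{type $(z,r)$} if $f_n\in\cS$, if $g_n$ is dominated by a fixed multiple of $f_n$, and if $\limsup\|v_{t_n}(f_n)-z\|_{g_n}\le r$. If $(g_n,f_n)$ has type $(z,r)$ and $(g'_n,f'_n)$ has type $(z',r')$, then $(g_n\diamond g'_n,f_n\diamond f'_n)$ has type $(zz',r+r')$. Indeed, $[g_n,g'_n]$ is dominated by a fixed multiple of $[f_n,f'_n]$, so Corollary~\ref{cor: group-like} gives
\begin{align*}
\|v_{t_n}(f_n\diamond f'_n)-zz'\|_{g_n\diamond g'_n}
&=\|v_{t_n}(f_n)\otimes1\otimes v_{t_n}(f'_n)-zz'\|_{[g_n,g'_n]}+o(1)\\
&\le\|v_{t_n}(f_n)-z\|_{g_n}+\|v_{t_n}(f'_n)-z'\|_{g'_n}+o(1).
\end{align*}

Lemma~\ref{lem: level set} provides a sequence $(g_n,f_n)$ of type $(e^{i\beta},\eta)$. For any $f\in\cS$, the constant sequence $(f,f)$ has type $(1,0)$. Multiplying by the latter on both sides, we may assume that $g_n\in\cS$. The sequence $(g_n^{\diamond m},f_n^{\diamond m})$ has type $(e^{im\beta},m\eta)$. Let $h_n:=\frac1N\sum_{m=1}^Nf_n^{\diamond m}$ and $w_n:=v_{t_n}(h_n)$. Since $f_n^{\diamond m}\le Nh_n$, Lemma~\ref{lem: change of state} shows that
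\[
\limsup_n\|w_n-e^{im\beta}\|_{g_n^{\diamond m}}\le N\eta\qquad\text{for }1\le m\le N.
\]

For a contraction $w$, a state $g$, and $|z|=1$, we have $\|w^*-\bar z\|_g^2\le2-2\re(\bar zg(w))\le2\|w-z\|_g$. So, by taking $\eta$ small and then $n$ large, we can make all the numbers $\|\re w_n-\cos m\beta\|_{g_n^{\diamond m}}$ as small as we wish. The points $\cos m\beta$, for $1\le m\le N$, are distinct. Surround them by disjoint intervals that only depend on $N$, let $e_m$ be the corresponding spectral projections of $\re w_n$, and let $g:=g_n$. The result follows from Chebyshev's inequality.
\end{proof}

\begin{thm}\label{thm: main}
If $L^p_\alpha(\G)$ is a convolution algebra for some $1<p<\infty$ and $\alpha\in\R$, then $\G$ is compact.
\end{thm}

\begin{proof}
Let $\eps:=\frac1{16}$, let $K$ and $K'$ be the corresponding constants from Proposition~\ref{prop: lower} and Corollary~\ref{cor: test}, and fix an integer $N>4KK'$. Suppose that $\G$ is not compact, and take $g$ and $e_1,\ldots,e_N$ as in Proposition~\ref{prop: disjoint}. The states
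\[
f:=\frac1N\sum_{m=1}^Ng^{\diamond m}\qquad\text{and}\qquad h:=\frac1{2N}\sum_{m=1}^{2N}g^{\diamond m}
\]
satisfy $f\diamond f\le2h$. By Corollary~\ref{cor: test}, there is a projection $P\in\cN$ with $[f,f](1-P)\le\eps$ and $\Gamma_h(P)\le K'$.

For $1\le m,n\le N$, let $\rho_{mn}:=[g^{\diamond m},g^{\diamond n}]$ and $e_{mn}:=e_m\otimes1\otimes e_n$. Since $g^{\diamond(m+n)}\le2Nh$, Proposition~\ref{prop: lower} gives $\rho_{mn}\le_\eps2NK\,\Gamma_h$. The projections $e_{mn}$ are pairwise orthogonal, so $\sum Pe_{mn}P\le P$, and
\begin{equation}\label{eq: count 1}
\sum_{m,n}\rho_{mn}(Pe_{mn}P)\,\le\,\eps N^2+2NK\,\Gamma_h(P)\,\le\,\eps N^2+2NKK'.
\end{equation}
On the other hand, for any state $\rho$ and any projection $e$, we have $\|(1-e)P\|_\rho\le\|1-e\|_\rho+\|1-P\|_\rho$, and therefore
\[
\rho(PeP)=\rho(P)-\|(1-e)P\|_\rho^2\,\ge\,1-3\rho(1-P)-2\rho(1-e).
\]
The average of the states $\rho_{mn}$ is $[f,f]$, and $\rho_{mn}(1-e_{mn})\le2\eps$. So
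\begin{equation}\label{eq: count 2}
\sum_{m,n}\rho_{mn}(Pe_{mn}P)\,\ge\,(1-7\eps)N^2.
\end{equation}
Comparing \eqref{eq: count 1} and \eqref{eq: count 2}, we get $N\le4KK'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: A}]
The implication {\it (i)}$\Rightarrow${\it (iii)} is Theorem~\ref{thm: main}, and {\it (ii)}$\Rightarrow${\it (i)} is trivial. The remaining implication is standard. If $\varphi(1)=1$, then $j:M\to M_*$ is a contraction, so $L^p_0(\G)\subset M_*$ and $\|\omega\|\le\|\omega\|_p$. By Lemma~\ref{lem: adjoint} and linearity, $\omega*j(x)=j(T_{\omega R}\,x)$ for all $\omega\in M_*$ and $x\in M$. Left convolution by $\omega$ thus has norm at most $\|\omega\|$ on both $M$ and $M_*$. By interpolation, $\|\omega*\omega'\|_p\le\|\omega\|\,\|\omega'\|_p\le\|\omega\|_p\|\omega'\|_p$.
\end{proof}

\section{Hypergroups}\label{sec: hypergroups}

Let $X$ be a hypergroup in the sense of Jewett \cite{Jew,BH}, with identity $1$, involution $x\mapsto\bar x$, and left Haar measure $dx$. As usual, $f(x*y)$ denotes the integral of $f$ against $\delta_x*\delta_y$, and $A*B$ denotes the union of the supports of $\delta_x*\delta_y$, for $x\in A$ and $y\in B$. We recall from \cite[\S\S4--6]{Jew} that
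\[
z\in\{x\}*\{y\}\iff y\in\{\bar x\}*\{z\}\iff x\in\{z\}*\{\bar y\},
\]
that $(f*g)(x)=\int f(y)g(\bar y*x)\,dy=\int f(x*y)g(\bar y)\,dy$, and that
\begin{equation}\label{eq: adjoint translation}
\int f(x*y)\,g(y)\,dy=\int f(y)\,g(\bar x*y)\,dy\qquad\quad\forall\,f,g\in L^2(X).
\end{equation}
Left convolution is a faithful $*$-representation of $L^1(X)$ on $L^2(X)$. We call $L^p(X)$ a convolution algebra if $\|f*g\|_p\le C\|f\|_p\|g\|_p$ for all $f,g\in L^1(X)\cap L^p(X)$. This always holds when $X$ is compact, since $\|f*g\|_p\le\|f\|_1\|g\|_p$.

The first part of Theorem~\ref{thm: B} follows from a Perron--Frobenius argument, along with the following lemma:

\begin{lem}\label{lem: character}
If there is a continuous function $u\in L^2(X)$ with $u>0$ and $u(x*y)=u(x)u(y)$, then $X$ is compact.
\end{lem}

\begin{proof}
By \eqref{eq: adjoint translation}, $u(\bar x)=u(x)$. Pick a compact set $A$ with $\int_Au^2>\int_{X\setminus A}u^2$, and let $u':=u\,1_{X\setminus A}$. If $\{x\}*A$ were disjoint from $A$, we would have
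\[
u(x)\int_Au^2=\int_Au'(x*y)\,u(y)\,dy\le\int u'(y)\,u(\bar x*y)\,dy=u(x)\int_{X\setminus A}u^2.
\]
So every $x\in X$ lies in the compact set $A*\bar A$.
\end{proof}

\begin{thm}
If $L^p(X)$ is a convolution algebra for some $2\le p<\infty$, then $X$ is compact.
\end{thm}

\begin{proof}
By bilinear interpolation with $L^1(X)$, we may assume that $p=2$.
Let $g\ge0$ be continuous and compactly supported, with $g(1)>0$, and let $f:=g^**g$. The set $U:=\{f>0\}$ is open and symmetric, and contains $\{g>0\}$. It generates an open subhypergroup $Y=\bigcup U^{*n}$. We claim that $Y$ is compact.

Let $T\ge0$ be left convolution by $f$ on $L^2(Y)$, and rescale $g$ so that $\|T\|=1$. By the spectral theorem, $f^{*n}=T^{n-1}f$ converges in $L^2(Y)$ to a fixed vector $u\ge0$ of $T$. Since $1=\|T^n\|\le C\|f^{*n}\|_2$, that vector is non-zero.

Every fixed vector $\xi=f*\xi$ is continuous. If $\xi\ge0$, then $V:=\{\xi>0\}$ satisfies $U*V\subset V$, so $V$ is either empty or all of $Y$. If $\xi$ is real, then $\langle T|\xi|,|\xi|\rangle\ge\langle T\xi,\xi\rangle$ shows that $|\xi|$ is fixed. The positive and negative parts of $\xi$ are then fixed too, and one of them must vanish. A non-zero real fixed vector therefore cannot be orthogonal to $u$. So the fixed space is $\C u$, and $u>0$. We normalise $u$ by $u(1)=1$.

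Right convolution by $k\in C_c(Y)$ is bounded and commutes with $T$, so $u*k$ is a multiple of $u$. Evaluating at $1$ identifies the multiple, and gives
\[
\int u(x*y)\,k(\bar y)\,dy=u(x)\int u(y)\,k(\bar y)\,dy.
\]
Hence $u(x*y)=u(x)u(y)$, and $Y$ is compact by Lemma~\ref{lem: character}.

Writing $|Y|$ for the measure of $Y$, we have $1_Y*1_Y=|Y|\,1_Y$, and so $|Y|\le C^2$. Every compact subset of $X$ is contained in some $Y$ as above. So $X$ has finite measure, and Lemma~\ref{lem: character} applies to the constant function $1$.
\end{proof}

Our counterexample is built from the little $q$-Legendre polynomials \cite[\S3.12.1]{KS}
\[
P_n(x)=\sum_{j=0}^n\frac{(q;q)_{n+j}}{(q;q)_{n-j}\,(q;q)_j^2}\;q^{j(j+1)/2-nj}\,(-x)^j,\qquad\quad(q;q)_j:=\prod_{i=1}^j(1-q^i).
\]
They satisfy $P_n(0)=1$, and $\sum_{i\ge0}q^iP_m(q^i)P_n(q^i)=\delta_{mn}\,q^n/(1-q^{2n+1})$. By a result of Koornwinder \cite[\S7]{Koo}, the coefficients in
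\begin{equation}\label{eq: linearisation}
P_mP_n=\sum_{k=|m-n|}^{m+n}g_{mn}^k\,P_k
\end{equation}
are non-negative for all $0<q<1$. We take $q=\frac12$.

\begin{defn}\label{def: X}
Let $X=\{0,1,2,\ldots\}$, with identity $0$, trivial involution, and convolution
\[
\delta_m*\delta_n:=\sum_k\tilde g_{mn}^k\,\delta_k,\qquad\quad\tilde g_{mn}^k:=g_{mn}^k\,\frac{P_k(-1)}{P_m(-1)P_n(-1)}.
\]
\end{defn}

The $\tilde g_{mn}^k$ are the structure constants of the orthogonal polynomials $P_n/P_n(-1)$. They are non-negative, and add up to $1$. So $X$ is a discrete commutative hypergroup, with Haar weights $w_n=1/\tilde g_{nn}^0$. It is the deformation, in the sense of Voit \cite{Voi}, of Koornwinder's hypergroup by the positive semicharacter $n\mapsto P_n(-1)$.

\begin{thm}
For the hypergroup of Definition~\ref{def: X}, $L^p(X)$ is a convolution algebra for every $1<p<2$.
\end{thm}

\begin{proof}
We write $\lesssim$ and $\asymp$ for estimates that hold up to constants depending only on $p$. The numbers $(q;q)_j$ lie between two positive constants. For integers $0\le d\le n$, all the terms of $P_n(-q^d)$ are positive, and the exponent of $q$ in the $j$-th one is $\frac12(j-n+d)(j-n+d+1)-\binom{n-d}2$. Hence
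\begin{equation}\label{eq: growth}
P_n(-q^d)\asymp2^{\binom{n-d}{2}}.
\end{equation}
By the orthogonality relations, $g_{nn}^0\asymp2^{-n}$. So $w_n\asymp2^{n^2}$.

The measure $\delta_n$ has density $w_n^{-1}1_{\{n\}}$, whose $L^p$-norm is $w_n^{-s}$. The vectors $e_n:=w_n^s\delta_n$ therefore identify $L^p(X)$ with the unweighted space $\ell^p$. We have
\[
e_m*e_n=\sum_kc_{mn}^k\,e_k,\qquad\text{with}\qquad c_{mn}^k\asymp\tilde g_{mn}^k\,2^{sA},\qquad A:=m^2+n^2-k^2.
\]
Note that $0<s<\frac12$. We claim that, for $m\le n$ and $c:=\frac14\min(\frac12-s,2s)$,
\begin{equation}\label{eq: decay}
c_{mn}^k\lesssim2^{\,m-cm^2}.
\end{equation}
Let $d:=m+n-k$, so that $0\le d\le2m$.

If $k\le n$, then $A\ge m^2$. Since $g_{mn}^k\le1$, equation \eqref{eq: growth} gives $\tilde g_{mn}^k\lesssim2^{(d-A)/2}$. So $c_{mn}^k\lesssim2^{\,m-(1/2-s)m^2}$.

If $k>n$, then $d<m$. Evaluating \eqref{eq: linearisation} at $-q^d$, where all its terms are non-negative, we get $g_{mn}^k\le P_m(-q^d)P_n(-q^d)/P_k(-q^d)$. By \eqref{eq: growth} and the identity $\binom{x-d}2-\binom x2=\binom{d+1}2-dx$, it follows that $\tilde g_{mn}^k\lesssim2^{(d-d^2)/2}$. Letting $i:=k-n=m-d$, we also have
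\[
A=m^2-i(2n+i)\le m^2-i(2m+i)=d^2-2i^2.
\]
So $c_{mn}^k\lesssim2^{\,d/2-(1/2-s)d^2-2si^2}$. One of $d$ and $i$ is at least $m/2$, which finishes the proof of \eqref{eq: decay}.

Given finitely supported $x=\sum x_me_m$ and $y=\sum y_ne_n$, the terms of $x*y$ with $m\le n$ add up to
\[
\sum_mx_m\sum_{i=-m}^m\Big(\sum_{n\ge m}c_{mn}^{\,n+i}\,y_n\,e_{n+i}\Big).
\]
By \eqref{eq: decay}, this has norm $\lesssim\sum_m|x_m|\,(2m+1)\,2^{\,m-cm^2}\|y\|_p\lesssim\|x\|_p\|y\|_p$. The terms with $m>n$ are bounded in the same way, by commutativity. The estimate extends to $L^1(X)\cap L^p(X)$ by density.
\end{proof}

\end{document}
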